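\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ho}{\mathfrak{ho}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

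\begin{document}
\title[Lie groups with a complete Lorentzian metric]{Every unimodular Lie group has a complete left-invariant Lorentzian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 53C30, 53C50, 17B08}

\begin{abstract}
We prove that every unimodular Lie group of dimension at least two carries a non-empty open set of geodesically complete left-invariant Lorentzian metrics. In each signature $(p,q)$ with $p,q\geq 2$, by contrast, some unimodular group has no complete left-invariant metric. The theorem comes from a dichotomy valid on all Lie groups: once the light cones are opened far enough towards a generic hyperplane, a left-invariant metric is complete if and only if the Cartan class of the Lie algebra is odd. We also determine the groups with no complete left-invariant Lorentzian metric among metabelian groups, Iwasawa groups, standard solvable extensions of $2$-step nilpotent groups, and groups of dimension at most four. They include all Damek--Ricci groups.
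\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie groups display two opposite extremes with respect to the geodesic completeness of their left-invariant Lorentzian metrics. Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ} proved that all these metrics are complete when the adjoint representation grows at most linearly, which unified results of Marsden \cite{Mar}, Guediri \cite{Gu94} and Bromberg--Medina \cite{BM}. On the group of homotheties and translations of $\R^{n-1}$, on the other hand, none of them is complete \cite{Gu96,VS}. Linear growth is a severe restriction. For a general Lie group the first question is therefore one of existence: \emph{is there a complete left-invariant Lorentzian metric at all?}

We show that the answer is positive for every unimodular group, whatever its growth. The relevant invariant turns out to be the parity of the Cartan class. The results are the following.
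\begin{enumerate}
\item On any Lie group, a left-invariant Lorentzian metric with sufficiently wide light cones in general position is complete if and only if the Cartan class is odd (Theorem \ref{t:parity}).
\item Unimodular groups have odd class, so they carry open sets of complete Lorentzian metrics. No other indefinite signature, up to overall sign, has this property (Theorem \ref{t:main}).
\item The homothety groups are far from being the only ones with no complete Lorentzian metric. Such groups are classified in four natural families (Theorem \ref{t:class}).
\end{enumerate}
Throughout, $G$ is a connected real Lie group of dimension $n\geq2$ with Lie algebra $\g$, all metrics are left-invariant, and Lorentzian means of signature $(-,+,\dots,+)$.

\subsection{The Cartan class and wide light cones}
Regard $\theta\in\g^*\setminus\{0\}$ as a left-invariant $1$-form, and let $2k$ be the rank of $d\theta$. The \emph{Cartan class} of $\theta$ is $2k+1$ if $\theta\wedge(d\theta)^k\neq0$, and $2k$ otherwise. Its maximum $\cl(\g)$ is attained on a dense Zariski open set $\Omega\subset\g^*$.

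For a Lorentzian metric $g$, let $C_g\subset\g^*\setminus\{0\}$ be the set of causal covectors. We call $g'$ \emph{wider} than $g$ if every $g$-causal vector is $g'$-causal or, equivalently, if $C_{g'}\subset C_g$.

\begin{theorem}\label{t:parity}
Let $G$ be any Lie group and let $\theta\in\Omega$. There is an open cone $U\subset\g^*$ containing $\theta$ such that the following holds for every Lorentzian metric $g$ with $C_g\subset U\cup(-U)$.
\begin{enumerate}
\item If $\cl(\g)$ is odd, then $g$ is complete. Moreover, given a left-invariant Riemannian norm, there is $c>0$ such that $\|\dot\gamma(t)\|\leq c\,\|\dot\gamma(0)\|$ for all geodesics $\gamma$ of $g$ and all $t\in\R$.
\item If $\cl(\g)$ is even, then $g$ has an incomplete lightlike geodesic.
\end{enumerate}
These metrics form a non-empty open set. If $g_0$ is any metric which is positive definite on $\ker\theta$, this set contains $g_0-t\,\theta\otimes\theta$ for all large $t$.
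\end{theorem}

The parity of the class thus has a purely Lorentzian meaning.

\begin{corollary}\label{c:wide}
For any Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $\cl(\g)$ is odd;
\item for every Lorentzian metric, some wider one is complete;
\item for some Lorentzian metric, every wider one is complete.
\end{enumerate}
\end{corollary}

The idea in the odd case (Section \ref{s:odd}) is as follows. The Clairaut metric of \cite{EFSZ} is a positive first integral of the geodesic flow, but it is not left-invariant in general, and this is why a growth bound is needed there. We construct a positive first integral which is left-invariant. The energy already controls the covectors far from $C_g$, so a second integral is needed only near $C_g$. If $C_g$ is thin, a \emph{local} Casimir function suffices, and odd class means that there is a positive one which is homogeneous of degree one. In the even case (Section \ref{s:even}) the generic coadjoint orbits are cones, and Brouwer's theorem finds a geodesic whose momentum escapes along a ray.

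\subsection{Groups with a complete Lorentzian metric}
Even class forces the existence of an element of $\g$ whose adjoint action has positive trace (Proposition \ref{p:trace}). This leads to our main result, proved in Section \ref{s:groups}.

\begin{theorem}\label{t:main}
Every unimodular Lie group of dimension $n\geq2$ carries a non-empty open set of complete left-invariant Lorentzian metrics.

For every $n\geq 4$, there is a unimodular Lie group of dimension $n$ on which all left-invariant metrics of signature $(p,q)$ with $p,q\geq2$ are incomplete.
\end{theorem}

In particular, every quotient $\Gamma\backslash G$ by a lattice has complete locally homogeneous Lorentzian metrics. If the quotient is compact, the velocity of each geodesic of these metrics stays in a compact set, as in Marsden's theorem.

\subsection{Groups with no complete Lorentzian metric}
Call $G$, or $\g$, \emph{exceptional} if all its Lorentzian metrics are incomplete. Let $\ho_n=\R\ltimes_{\Id}\R^{n-1}$ be the homothety algebra. Given a symplectic vector space $(\fv,\omega)\neq0$ and $S\in\mathfrak{sp}(\fv,\omega)$, let $\fd(S)=\R T\oplus\fv\oplus\R Z$ be the extension of the Heisenberg algebra with brackets
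\begin{equation}\label{e:dS}
[T,u]=\tfrac12u+Su,\quad [T,Z]=Z,\quad [u,u']=\omega(u,u')Z,\quad [u,Z]=0\qquad(u,u'\in\fv).
\end{equation}

\begin{theorem}\label{t:class}
An exceptional Lie algebra is solvable, centreless, non-unimodular and of even class. Furthermore:
\begin{enumerate}
\item If $[\g,\g]$ is abelian, then $\g$ is exceptional if and only if $\g\cong\ho_n$.
\item Let $\n=\fv\oplus\z$ be $2$-step nilpotent, with $\z$ central and $[\fv,\fv]\subset\z$. Let $\g=\R T\ltimes\n$, where $T$ acts by $\frac12$ on $\fv$ and by $1$ on $\z$. Then $\g$ is exceptional if and only if $\zeta([\cdot,\cdot])$ is non-degenerate on $\fv$ for some $\zeta\in\z^*$. In particular, all Damek--Ricci groups are exceptional.
\item The Iwasawa subgroup $AN$ of a non-compact semisimple Lie group is exceptional if and only if the real rank is one.
\item The exceptional Lie algebras of dimension at most four are $\ho_2$, $\ho_3$, $\ho_4$ and the algebras $\fd(S)$ with $\fv=\R^2$ and $S=\left(\begin{smallmatrix}0&-\mu\\ \mu&0\end{smallmatrix}\right)$, $\mu\in\R$.
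\end{enumerate}
\end{theorem}

\subsection{Earlier work and prospects}
Outside the groups of linear growth, the detailed results on completeness concern mainly dimension three \cite{BM,CFZ,CF} and semisimple groups \cite{Tho,EKV}. Two of them are precursors of Theorem \ref{t:parity}(1). Tholozan \cite{Tho} proved, using invariant polynomials, that a metric on a semisimple group is complete if its dual null cone misses the nilpotent cone (see also \cite[\S2]{EKV}). Chaib, Ferreira and Zeghib \cite{CFZ}, and then Chaib and Ferreira \cite{CF}, used explicit, partially defined first integrals to find complete metrics on non-unimodular groups of dimension three.

It is also known that a timelike left-invariant Killing field implies completeness \cite{AP,RS}. This accounts for the words ``solvable'' and ``centreless'' in Theorem \ref{t:class}. It gives nothing on a centreless solvable group with real roots, where no such field exists. The case $n=2$ of Theorem \ref{t:class} is the example treated in \cite[\S6]{EFSZ}, and the ``if'' part of item (1) is due to Guediri \cite{Gu96}. We are not aware of exceptional groups other than the homothety groups in the literature.

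We do not classify the exceptional groups in general. Section \ref{s:heis} shows that, among centreless solvable groups of even class, the answer depends on finer data than the parity. Another question left open is whether every nilpotent group has a complete metric of every signature.

\section{The Euler--Arnold equation and the Cartan class}\label{s:class}

\subsection{Framework}
Let $g$ be a metric of any signature, $g^*$ the dual scalar product on $\g^*$, and $H(\xi)=g^*(\xi,\xi)$. Define $\xi^\sharp\in\g$ by $\eta(\xi^\sharp)=g^*(\eta,\xi)$ for all $\eta\in\g^*$. By \cite{Arn}, a curve $\gamma$ is a geodesic if and only if its momentum $\xi=g(\gamma^{-1}\dot\gamma,\cdot)$ solves
\begin{equation}\label{e:EA}
\dot\xi=\xi\circ\ad_{\xi^\sharp},\qquad\text{that is,}\qquad \dot\xi(Y)=\xi([\xi^\sharp,Y])\quad\text{for all }Y\in\g.
\end{equation}
The metric is complete if and only if this vector field on $\g^*$ is complete. Each solution preserves $H$ and stays in one coadjoint orbit. If $\xi(t)$ is a solution then so is $-\xi(-t)$, so it suffices to test completeness in positive time.

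An \emph{idempotent} is a covector $\xi\neq0$ with $\xi\circ\ad_{\xi^\sharp}=\xi$. Evaluation on $\xi^\sharp$ shows that $H(\xi)=0$. The solution $\xi/(1-t)$ then gives an incomplete lightlike geodesic.

If $g$ is Lorentzian, $\{H\leq0\}=C_g\cup\{0\}$ is the union of two opposite closed convex cones meeting only at $0$. We call them the \emph{half-cones} of $g$. The boundary of a half-cone is smooth at each of its points $\xi\neq0$, and the only supporting hyperplane there is $\{\eta:\eta(\xi^\sharp)=0\}$. We write $|\cdot|$ for an auxiliary Euclidean norm.

\subsection{Principal elements}
For $\xi\in\g^*$ put
\[
\g_\xi=\{X\in\g:\xi\circ\ad_X=0\},\qquad D_\xi=\{\xi\circ\ad_X:X\in\g\}.
\]
The space $D_\xi$ is tangent to the coadjoint orbit of $\xi$, and it is the annihilator of $\g_\xi$. Its dimension is the rank of the skew form $\xi([\cdot,\cdot])$, hence even. In these terms the Cartan class is
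\[
\cl(\xi)=\dim(\R\xi+D_\xi).
\]
This is the rank of a matrix depending linearly on $\xi$. So $\Omega$ is Zariski open, dense and invariant under non-zero scalars. On $\Omega$, the dimension of $D_\xi$ is constant and equal to $2\lfloor\cl(\g)/2\rfloor$.

\begin{definition}
A \emph{principal element} of $\xi\neq0$ is a vector $X\in\g$ with $\xi\circ\ad_X=\xi$.
\end{definition}

The name is borrowed from the theory of Frobenius Lie algebras, those with $\cl(\g)=n$. A non-zero covector has a principal element if and only if its class is even, and in that case it vanishes on $\g_\xi$. A principal element $X$ satisfies $X\neq0$ and $\xi(X)=\xi([X,X])=0$.

\subsection{Unimodular algebras have odd class}
It is known that all non-zero forms on a nilpotent or compact Lie algebra have odd class, and that Frobenius algebras are not unimodular; see \cite{GR}. The next statement extends the trace formula for Frobenius algebras \cite[\S3]{DM}.

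\begin{proposition}\label{p:trace}
Suppose that $\cl(\g)=2k$. Let $X$ be a principal element of $\xi\in\Omega$. Then $\ad_X$ is the identity on $\g_\xi$, and
\[
\tr\ad_X=n-k>0.
\]
Consequently, every unimodular Lie algebra has odd class.
\end{proposition}

\begin{proof}
Let $Y\in\g_\xi$ and $\eta\in\g^*$. The stabilizers have constant dimension over $\Omega$, so they form a vector bundle. Hence, for small $s$, there is a continuous curve $Y_s\in\g_{\xi+s\eta}$ with $Y_0=Y$. It satisfies
\[
(\xi+s\eta)([X,Y_s])=0,\qquad(\xi+s\eta)(Y_s)=0,
\]
the second equality because $\xi+s\eta$ has even class. Subtracting, and using $\xi([X,Y_s])=\xi(Y_s)$, we get $s\,\eta([X,Y_s]-Y_s)=0$. Divide by $s$ and let $s\to0$. As $\eta$ is arbitrary, $[X,Y]=Y$.

Thus $\ad_X$ induces an endomorphism $A$ of the $2k$-dimensional space $\g/\g_\xi$. On this space $\xi([\cdot,\cdot])$ induces a symplectic form $\omega$, and the Jacobi identity gives
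\[
\omega(Au,u')+\omega(u,Au')=\xi([X,[u,u']])=\omega(u,u').
\]
So $A-\frac12\Id$ lies in $\mathfrak{sp}(\omega)$ and is traceless. Therefore $\tr\ad_X=(n-2k)+k$.
\end{proof}

\section{Completeness in odd class}\label{s:odd}

\subsection{A homogeneous local Casimir function}

\begin{lemma}\label{l:casimir}
Suppose that $\cl(\g)=2k+1$, and let $\theta\in\Omega$. There are an open cone $U\subset\Omega$ containing $\theta$, with $U\cap(-U)=\emptyset$, and a smooth function $F:U\to(0,\infty)$ such that
\[
F(r\xi)=rF(\xi)\quad(r>0),\qquad dF_\xi(D_\xi)=0,\qquad \sup_{\xi\in U} F(\xi)/|\xi|<\infty.
\]
\end{lemma}

\begin{proof}
Since the class is odd, $\theta\notin D_\theta$. Choose complements
\[
\g=\g_\theta\oplus\mathfrak m,\qquad \g^*=\R\theta\oplus D_\theta\oplus W,
\]
and put $\Psi(X,w)=(\theta+w)\circ\Ad_{\exp X}$ for $(X,w)\in\mathfrak m\times W$. The differential of $\Psi$ at the origin is an isomorphism onto $D_\theta\oplus W$, which is transverse to $\R\theta$. So $\Psi/|\Psi|$ is a local diffeomorphism to the unit sphere near the origin. If $B$ is a small ball about the origin, it follows that
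\[
(0,\infty)\times B\longrightarrow\g^*,\qquad(r,X,w)\longmapsto r\,\Psi(X,w)
\]
is a diffeomorphism onto an open cone $U\subset\Omega$ with $U\cap(-U)=\emptyset$. We may also assume that $|\Psi|\geq|\theta|/2$ on $B$.

Let $F$ be the coordinate $r$. The first and third properties are clear. For fixed $(r,w)$, varying $X$ gives a $2k$-dimensional submanifold of a coadjoint orbit. As $\dim D_\xi=2k$ on $\Omega$, its tangent space at each of its points $\xi$ is the whole of $D_\xi$. Since $F$ is constant on this submanifold, $dF_\xi(D_\xi)=0$.
\end{proof}

\subsection{A positive left-invariant first integral}

\begin{proposition}\label{p:odd}
Let $U$ be as in Lemma \ref{l:casimir}, and let $g$ be a Lorentzian metric with $C_g\subset U\cup(-U)$. Then \eqref{e:EA} has a continuous positive first integral on $\g^*\setminus\{0\}$ which is homogeneous of degree two. Hence there is $c>0$ such that $|\xi(t)|\leq c\,|\xi(0)|$ for all solutions, and $g$ is complete.
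\end{proposition}

\begin{proof}
Put $V=U\cup(-U)$ and extend $F$ by $F(-\xi)=F(\xi)$. As $\dot\xi\in D_\xi$, the function $F$ is locally constant along any solution while it lies in $V$.

The unit covectors outside $V$ form a compact set on which $H>0$. So there is $\delta>0$ with $H(\xi)\geq2\delta|\xi|^2$ outside $V$. Choose $\varepsilon>0$ with $\varepsilon F(\xi)^2\leq\delta|\xi|^2$ on $V$, and define
\[
\Phi=\begin{cases}\max\{H,\varepsilon F^2\}&\text{on }V,\\ H&\text{outside }V.\end{cases}
\]
The open sets $V$ and $V'=\{\xi:H(\xi)>\delta|\xi|^2\}$ cover $\g^*\setminus\{0\}$. On $V'$ we have $\Phi=H$, and on $V$ the function $\Phi$ is the maximum of two first integrals. So $\Phi$ is continuous, and it is locally constant, hence constant, along every non-zero solution. It is positive and homogeneous of degree two, so $\Phi(\xi)/|\xi|^2$ lies between two positive constants. The bound follows, and bounded solutions are defined for all time.
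\end{proof}

\subsection{Algebraic groups}
For algebraic groups the cone does not have to be thin, and the signature is arbitrary. The following complement applies, for instance, to all nilpotent and all semisimple groups. It is not needed for the theorems of the introduction.

\begin{proposition}\label{p:alg}
Suppose that $\cl(\g)$ is odd and that $\Ad(G)$ is the identity component of a real linear algebraic group. Let $g$ be a metric of any signature whose non-zero null covectors all lie in $\Omega$. Then every solution of \eqref{e:EA} is bounded, and $g$ is complete.
\end{proposition}

\begin{proof}
The group $L=\R^+\times\Ad(G)$ acts semi-algebraically on $\g^*$, by scaling and by the coadjoint action. The orbit of $\eta$ has dimension $\cl(\eta)$. Let $\xi(t)$ be a solution and $M$ the $L$-orbit of $\xi_0=\xi(0)$. As $M$ is semi-algebraic, the invariant set $\overline M\setminus M$ and its closure have smaller dimension than $M$ \cite[\S2.8]{BCR}. In particular $M$ is locally closed, so it is homeomorphic to $L/L_{\xi_0}$.

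Suppose that $|\xi(t_j)|\to\infty$. We may assume that $\xi(t_j)/|\xi(t_j)|\to\nu$. Conservation of $H$ gives $H(\nu)=0$, so $\nu\in\Omega\cap\overline M$. The orbit of $\nu$ has maximal dimension, and therefore $\nu\in M$ and $M\subset\Omega$.

The projection of the stabilizer $L_{\xi_0}$ to $\R^+$ is a semi-algebraic subgroup. It has dimension zero because $\xi_0\notin D_{\xi_0}$, so it is finite, and hence trivial. The projection $L\to\R^+$ thus descends to a continuous function $F:M\to\R^+$, equal to $1$ along the solution. But then $F(\nu)=\lim 1/|\xi(t_j)|=0$, a contradiction.
\end{proof}

\section{Incompleteness in even class}\label{s:even}

\subsection{Existence of idempotents}
Kaplan and Yorke \cite{KY} showed that a homogeneous quadratic vector field has an idempotent or a non-trivial zero. Principal elements allow us to obtain the first alternative. The fixed point argument below is the standard one for variational inequalities \cite{HS}.

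\begin{lemma}\label{l:brouwer}
Let $\cC$ be a half-cone of a Lorentzian metric $g$, let $\Pi\subset\g^*$ be an affine hyperplane not containing $0$, and suppose that $K=\cC\cap\Pi$ is non-empty. Assume that:
\begin{enumerate}
\item each $\xi\in K$ has a principal element $X_\xi$, depending continuously on $\xi$;
\item for some $\xi_0\in K$ and $\epsilon\in\{\pm1\}$, we have $\epsilon\,\xi_0(X_\xi)<0$ for all $\xi\in K$ outside a compact set.
\end{enumerate}
Then $g$ has an idempotent. Condition (2) is automatic if $K$ is compact.
\end{lemma}

\begin{proof}
Take $R>0$ such that the inequality in (2) holds whenever $\xi\in K$ and $|\xi-\xi_0|\geq R$. The set $K_R=\{\xi\in K:|\xi-\xi_0|\leq R\}$ is compact and convex. Identify $\g$ with $\g^*$ by the auxiliary Euclidean product, and let $\pi$ be the nearest point projection onto $K_R$. By Brouwer's theorem, the map $\xi\mapsto\pi(\xi-\epsilon X_\xi)$ has a fixed point $\xi\in K_R$. This means that $\epsilon\,(\eta-\xi)(X_\xi)\geq0$ for all $\eta\in K_R$. Since $\xi(X_\xi)=0$,
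\begin{equation}\label{e:VI}
\epsilon\,\eta(X_\xi)\geq0\qquad\text{for all }\eta\in K_R.
\end{equation}
Taking $\eta=\xi_0$ shows that $|\xi-\xi_0|<R$. So the positive multiples of points of $K_R$ fill a neighbourhood of $\xi$ in $\cC$, and the inequality in \eqref{e:VI} holds there. By convexity it holds on all of $\cC$, with equality at $\xi$.

Thus $\{\eta:\eta(X_\xi)=0\}$ is a supporting hyperplane of $\cC$ at $\xi$. Hence $\xi^\sharp=cX_\xi$ for some $c\neq0$. It follows that $\xi\circ\ad_{\xi^\sharp}=c\,\xi$, and $\xi/c$ is an idempotent.
\end{proof}

\begin{proposition}\label{p:even}
If $\cl(\g)$ is even, every Lorentzian metric with $C_g\subset\Omega$ has an idempotent.
\end{proposition}

\begin{proof}
For $\xi\in\Omega$, the linear equation $\xi\circ\ad_X=\xi$ in the unknown $X$ is solvable and has constant rank. Its solution of least norm therefore depends continuously on $\xi$. Apply Lemma \ref{l:brouwer} to a compact hyperplane section of a half-cone.
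\end{proof}

Together with Proposition \ref{p:alg}, this shows that when $\Ad(G)$ is algebraic in the sense used there, a Lorentzian metric with $C_g\subset\Omega$ is complete if and only if $\cl(\g)$ is odd.

\subsection{Proof of Theorem \ref{t:parity} and Corollary \ref{c:wide}}
If the class is odd, take $U$ from Lemma \ref{l:casimir} and apply Proposition \ref{p:odd}. If it is even, take $U=\Omega$ and apply Proposition \ref{p:even}. The condition $C_g\subset U\cup(-U)$ says that $H$ is positive on a fixed compact subset of the unit sphere, so it is open in $g$.

Let $g_0$ be positive definite on $\ker\theta$; for example, $g_0$ may be Riemannian. Let $N$ be the vector $g_0$-orthogonal to $\ker\theta$ with $\theta(N)=1$. For $t>t_0:=g_0(N,N)$, the metric $g_t=g_0-t\,\theta\otimes\theta$ is Lorentzian, with dual form
\[
H_t(\xi)=\bigl\|\xi|_{\ker\theta}\bigr\|_{g_0}^2-\frac{\xi(N)^2}{t-t_0}.
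\]
As $t\to\infty$, the cone $C_{g_t}$ shrinks to the line $\R\theta$. It is therefore contained in $U\cup(-U)$ for large $t$. This proves the theorem.

Now let $g_0$ be any Lorentzian metric. Since $\Omega$ is dense, it contains a timelike covector $\theta$, and $g_0$ is positive definite on $\ker\theta$. For $t>0$ the metric $g_t$ is wider than $g_0$. For large $t$, the metrics wider than $g_t$ are all complete if the class is odd, and all incomplete if it is even. So conditions (2) and (3) of the corollary both hold in the first case and both fail in the second. \qed

\section{Groups with a complete Lorentzian metric}\label{s:groups}

\subsection{Quotients}\label{s:quot}
Let $\fj$ be an ideal of $\g$, with annihilator $\fj^0=(\g/\fj)^*$. For $\xi\in\fj^0$, the covector $\xi\circ\ad_X$ lies in $\fj^0$ and depends only on $X$ modulo $\fj$. So \eqref{e:EA} preserves $\fj^0$, and its restriction depends only on $\g/\fj$ and on $g^*|_{\fj^0}$.

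Suppose that $g$ is Lorentzian and that $\fj^0$ has dimension at least two and contains a timelike covector. Then $g^*|_{\fj^0}$ is Lorentzian, and the restricted equation is the Euler--Arnold equation of a Lorentzian metric on $\g/\fj$. In particular, $g$ is incomplete if $\g/\fj$ is exceptional.

We need a version of the result of \cite{Gu96,VS} on $\ho_m$ that allows degenerate restrictions. The bracket of $\ho_m$ is $[X,Y]=\chi(X)Y-\chi(Y)X$ for a non-zero linear form $\chi$.

\begin{lemma}\label{l:ho}
Suppose that $\g/\fj\cong\ho_m$, and regard $\chi$ as an element of $\fj^0$. Let $g$ be a metric such that $H$ takes both signs on $\fj^0$ and $\chi$ is not $g^*$-orthogonal to $\fj^0$. Then $g$ has an idempotent. In particular, $\ho_m$ is exceptional.
\end{lemma}

\begin{proof}
For $\xi\in\fj^0$ we have $\xi\circ\ad_{\xi^\sharp}=g^*(\chi,\xi)\,\xi-H(\xi)\,\chi$. The null vectors of a quadratic form which takes both signs span the whole space. So there is $\xi\in\fj^0$ with $H(\xi)=0$ and $g^*(\chi,\xi)=1$, and this is an idempotent.
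\end{proof}

\subsection{Unimodular groups: proof of Theorem \ref{t:main}}
The first assertion follows from Proposition \ref{p:trace} and Theorem \ref{t:parity}.

For the second, let $\g=\R T\ltimes(\R^{n-2}\oplus\R Z)$, where the ideal in parentheses is abelian, $T$ acts as the identity on $\R^{n-2}$, and $[T,Z]=(2-n)Z$. This algebra is unimodular, and its quotient by $\fj=\R Z$ is $\ho_{n-1}$. Let $g$ have signature $(p,q)$ with $p,q\geq2$. Then $H$ takes both signs on the hyperplane $\fj^0$. By Lemma \ref{l:ho}, either $g$ is incomplete or $\chi^\sharp=cZ$ for some $c\neq0$. In the latter case $z=\xi(Z)$ satisfies
\[
\dot z=(2-n)\,\chi(\xi^\sharp)\,z=(2-n)\,c\,z^2,
\]
so $g$ is again incomplete. \qed

\subsection{Non-solvable groups and groups with centre}
The next statement is an instance of the timelike Killing criterion of \cite{AP,RS}. We include its short proof.

\begin{proposition}\label{p:killing}
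If $\g$ is not solvable, or has non-zero centre, then it is not exceptional.
\end{proposition}

\begin{proof}
There are a Euclidean product $\langle\cdot,\cdot\rangle$ on $\g$ and a unit vector $Z$ such that $\ad_Z$ is skew. This is clear if the centre is non-zero. If $\g$ is not solvable, it contains $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$. The action of this subalgebra on $\g\otimes\C$ integrates to $\mathrm{SL}(2,\C)$, and we take for $Z$ an element of the subalgebra generating a circle.

Put $H(\xi)=|\xi|^2-2\xi(Z)^2$, using the norm of this product. If $\xi=\langle u,\cdot\rangle$, then $\xi^\sharp=u-2\xi(Z)Z$, and so $\dot\xi(Z)=\langle u,[u,Z]\rangle=0$. Hence $|\xi|^2=H(\xi)+2\xi(Z)^2$ is constant along solutions.
\end{proof}

\subsection{Groups with an expanding element}
In even class, monotone quantities can sometimes replace the missing Casimir function.

\begin{proposition}\label{p:expand}
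Suppose that $\n=[\g,\g]$ has codimension $r\geq2$ and that, for some $T\in\g$, all eigenvalues of $\ad_T|_\n$ have positive real part. Then $\g$ is not exceptional.
\end{proposition}

\begin{proof}
The map $\ad_T$ sends $\g$ into $\n$ and is invertible on $\n$. So the subalgebra $\fa=\ker\ad_T$ is a complement of $\n$, and it is abelian because $[\fa,\fa]\subset\fa\cap\n$. Choose a Euclidean product on $\n$ with $\langle[T,u],u\rangle>0$ for $u\neq0$; one is obtained by integrating the pull-backs of any Euclidean product by $e^{-s\,\ad_T}$ over $s\geq0$. This inequality is an open condition on $T\in\fa$, so it holds for all members of some basis $T_1,\dots,T_r$ of $\fa$.

Write $\tau_i=\xi(T_i)$ and $\xi|_\n=\langle u,\cdot\rangle$, and put
\[
H(\xi)=Q(\tau)+\langle u,u\rangle,\qquad Q(\tau)=\tau_1^2+\dots+\tau_r^2+4\tau_1\tau_2.
\]
This form is Lorentzian. As $\xi^\sharp\in u+\fa$, equation \eqref{e:EA} gives $\dot\tau_i=-\langle u,[T_i,u]\rangle\leq0$. For $t\geq0$, the vector $\sigma=\tau(0)-\tau(t)$ thus has non-negative entries, and so $Q(\sigma)\geq|\sigma|^2$. Consequently
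\[
H(\xi(0))=Q(\tau(0)-\sigma)+\langle u,u\rangle\geq|\sigma|^2-c(1+|\sigma|)+\langle u,u\rangle,
\]
where $c$ depends only on $\tau(0)$. The solution is therefore bounded in positive time.
\end{proof}

\subsection{Metabelian groups}
The opening assertion of Theorem \ref{t:class} follows from Theorems \ref{t:parity} and \ref{t:main} and Proposition \ref{p:killing}.

\begin{proof}[Proof of Theorem \ref{t:class}(1)]
By Lemma \ref{l:ho}, $\ho_n$ is exceptional. Conversely, let $\g$ be exceptional with $\n=[\g,\g]$ abelian. Then $\n\neq0$ and $\cl(\g)$ is even. The operators $\ad_X|_\n$ commute. So $\n^*\otimes\C$ is a direct sum of generalized weight spaces $V_\lambda$ for the maps $\eta\mapsto\eta\circ\ad_X$.

Let $\Omega'$ be the dense set of those $\xi\in\Omega$ whose restriction to $\n$ has a non-zero component in every $V_\lambda$. If $X$ is a principal element of $\xi\in\Omega'$, it fixes each of these components. Hence $\lambda(X)=1$ for all weights $\lambda$. Fix one such element $T$. Proposition \ref{p:expand} forces $\g=\R T\oplus\n$.

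The weights vanish on $\n$, so every principal element of every $\xi\in\Omega'$ lies in $T+\n$. Thus $\xi\circ\ad_T=\xi$ on $\n$ for all $\xi\in\Omega'$. By density $\ad_T|_\n=\Id$, and $\g\cong\ho_n$.
\end{proof}

\section{Examples: solvable extensions of Heisenberg groups}\label{s:heis}

The algebras $\fd(S)$ of \eqref{e:dS} are solvable, centreless and of even class. We shall see that some of them are exceptional and others are not. The rest of Theorem \ref{t:class} reduces to them.

\subsection{Framework}
Put $A=\frac12\Id+S$, so that $\omega(Au,u')+\omega(u,Au')=\omega(u,u')$. Let $Q_S(p)=\omega(p,Sp)=\omega(p,Ap)$. We use coordinates $(\tau,p,z)\in\R\times\fv\times\R$ on $\fd(S)^*$, given by
\[
\tau=\xi(T),\qquad\xi|_\fv=\omega(p,\cdot),\qquad z=\xi(Z),
\]
and we write $\chi=(1,0,0)$. Every covector $\xi$ in the hyperplane $\Pi=\{z=1\}$ has the principal element
\[
X_\xi=T+Ap-(\tau+Q_S(p))Z.
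\]
Indeed, $\xi([X_\xi,Y])=\xi(Y)$ is immediate for $Y=Z$, for $Y\in\fv$ and for $Y=X_\xi$, and these vectors span $\fd(S)$. If $\xi_0=(\tau_0,p_0,1)$, then
\begin{equation}\label{e:pair}
\xi_0(X_\xi)=\tau_0+\omega(p_0,Ap)-\tau-Q_S(p).
\end{equation}

\subsection{Exceptional extensions}

\begin{proposition}\label{p:dS}
If $S=0$, or if the quadratic form $Q_S$ is definite, then $\fd(S)$ is exceptional.
\end{proposition}

\begin{proof}
Let $g$ be Lorentzian. Equation \eqref{e:EA} gives $\dot z=\chi(\xi^\sharp)z$. If $\chi^\sharp=cZ$, this reads $\dot z=cz^2$ with $c\neq0$, and $g$ is incomplete. So assume that $\chi^\sharp\notin\R Z$. Choose a half-cone $\cC$ whose interior meets $\Pi$, and put $K=\cC\cap\Pi$. Condition (1) of Lemma \ref{l:brouwer} holds.

\smallskip
\emph{Case $Q_S$ definite.} Let $\epsilon$ be the sign of $Q_S$. We can arrange that $-\epsilon\chi\notin\cC$. Indeed, if $z$ takes both signs on $\cC$, we are free to replace $\cC$ by $-\cC$, and one of the two omits $-\epsilon\chi$. If $z\geq0$ on $\cC$ and $-\epsilon\chi\in\cC$, then $\{z=0\}$ supports $\cC$ at $-\epsilon\chi$. This gives $\chi^\sharp\in\R Z$, which was excluded.

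It follows that $\epsilon\tau\geq-c(1+|p|)$ on $K$ for some constant $c$. Otherwise a sequence in $K$, divided by $|\tau|$, would converge to $-\epsilon\chi$, and $\cC$ is closed. By \eqref{e:pair}, for any fixed $\xi_0\in K$,
\[
-\epsilon\,\xi_0(X_\xi)=\epsilon\tau+|Q_S(p)|+O(1+|p|).
\]
This tends to $+\infty$ as $\xi\to\infty$ in $K$: the quadratic term dominates if $|p|\to\infty$, and $\epsilon\tau\to+\infty$ if $p$ stays bounded. So Lemma \ref{l:brouwer} applies.

\smallskip
\emph{Case $S=0$.} The quotient $\fd(0)/\R Z$ is a homothety algebra. If $\{z=0\}$ contains a timelike covector, then $g$ is incomplete by \S\ref{s:quot}. Otherwise $\cC\cap\{z=0\}$ is a convex cone of null covectors, so it is $\{0\}$ or a ray. If it is $\{0\}$, then $K$ is compact and Lemma \ref{l:brouwer} applies.

Suppose that it is a ray, with unit generator $\nu=(\tau_1,p_1,0)$. Then $\xi/|\xi|\to\nu$ as $\xi\to\infty$ in $K$, and \eqref{e:pair} gives
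\[
\xi_0(X_\xi)/|\xi|\longrightarrow\tfrac12\,\omega(p_0,p_1)-\tau_1.
\]
The limit is an affine function of $p_0$ which is not identically zero. Since $K$ has interior in $\Pi$, we can choose $\xi_0\in K$ for which the limit is non-zero. Lemma \ref{l:brouwer} applies once more.
\end{proof}

\subsection{Damek--Ricci and Iwasawa groups}

\begin{proof}[Proof of Theorem \ref{t:class}(2) and (3)]
For $\zeta\in\z^*$, let $\omega_\zeta=\zeta([\cdot,\cdot])|_{\fv\times\fv}$. Suppose that $\omega_\zeta$ is non-degenerate for some $\zeta$, and hence for a dense set of $\zeta$. Let $g$ be Lorentzian. Timelike covectors form an open set, so there is one whose restriction $\zeta$ to $\z$ has this property. This covector annihilates the ideal $\fj=\ker\zeta\subset\z$, and $\g/\fj\cong\fd(0)$. By Proposition \ref{p:dS} and \S\ref{s:quot}, $g$ is incomplete.

Suppose instead that every $\omega_\zeta$ is degenerate. Choose $\xi\in\Omega$ with $\zeta=\xi|_\z\neq0$, and a vector $u\neq0$ in the kernel of $\omega_\zeta$. After perturbing $\xi|_\fv$, we may assume that $\xi(u)\neq0$. If $X\in cT+\n$ were a principal element of $\xi$, evaluation on $\z$ would give $c=1$, and evaluation on $u$ would give $c=2$. So the class is odd, and $\g$ is not exceptional.

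Damek--Ricci algebras are those of item (2) with $\n$ of Heisenberg type, and for them $\omega_\zeta$ is non-degenerate for every $\zeta\neq0$ \cite{BTV}. In real rank one, the Iwasawa algebra $\fa\oplus\n$ is a homothety algebra or a Damek--Ricci algebra \cite[Ch.~4]{BTV}, so it is exceptional. In higher rank, its derived algebra $\n$ has codimension at least two, and Proposition \ref{p:expand} applies with $T$ in the open positive Weyl chamber.
\end{proof}

\subsection{A complete metric in dimension four}

\begin{proposition}\label{p:dim4}
If $\dim\fv=2$ and $S\neq0$ has real eigenvalues, then $\fd(S)$ is not exceptional.
\end{proposition}

\begin{proof}
Let $a\geq b$ be the eigenvalues of $A$, so that $a+b=1$ and $a\geq\frac12$. Take $Y\in\fv\setminus\{0\}$ which is not an eigenvector, and put $X=AY-bY$. After rescaling $Z$, the brackets are
\[
[T,X]=aX,\qquad[T,Y]=bY+X,\qquad[T,Z]=Z,\qquad[X,Y]=Z.
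\]
Let $\tau,x,y,z$ be the values of $\xi$ on $T,X,Y,Z$, and consider the Lorentzian form
\[
H=\tau^2+2xy+z^2.
\]
Then $\xi^\sharp=\tau T+yX+xY+zZ$, and \eqref{e:EA} becomes
\[
\dot\tau=-xy-x^2-z^2,\qquad\dot x=(a\tau-z)x,\qquad\dot y=(b\tau+z)y+\tau x,\qquad\dot z=\tau z.
\]
We show that every solution defined on a bounded interval $[0,t_*)$ is bounded. If $x(0)=z(0)=0$, then $x$ and $z$ vanish identically, $\tau$ is constant, and the claim is clear. So assume that $(x(0),z(0))\neq(0,0)$.

Let $E$ be the value of $H$, and put $\phi(t)=\exp\bigl(-\frac12\int_0^t\tau\bigr)$. Eliminating $xy$, we find
\begin{equation}\label{e:phi}
\dot\tau=\tfrac12(\tau^2-E)-x^2-\tfrac12z^2,\qquad4\ddot\phi=(E+2x^2+z^2)\,\phi.
\end{equation}
We also have
\begin{equation}\label{e:xz}
z=z(0)\,\phi^{-2},\qquad x=x(0)\,\phi^{-2a}\exp\Bigl(-\int_0^tz\Bigr).
\end{equation}
There are therefore $c,\delta>0$ such that $\ddot\phi\geq c/\phi$ whenever $\phi\leq\delta$. If $z(0)\neq0$, this comes from the term $z^2\phi$. If $z(0)=0$, it comes from the term $x^2\phi=x(0)^2\phi^{1-4a}$, as $1-4a\leq-1$.

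We claim that $\inf\phi>0$. By \eqref{e:phi}, $\dot\tau\leq\frac12(1+|E|)$ while $0\leq\tau\leq1$. So $\tau$ can rise from $0$ to $1$ only finitely many times. Hence, on some interval $[t_1,t_*)$, either $\tau\leq1$ throughout or $\tau\geq0$ throughout. In the first case the claim follows from the definition of $\phi$. In the second, $\phi$ is non-increasing there. If it tended to $0$, then near $t_*$ we would have
\[
\frac{d}{dt}\Bigl(\tfrac12\dot\phi^2-c\log\phi\Bigr)=\dot\phi\Bigl(\ddot\phi-\frac c\phi\Bigr)\leq0,
\]
although $\frac12\dot\phi^2-c\log\phi\to+\infty$. This proves the claim.

Now \eqref{e:xz} shows that $z$, and then $x$, is bounded. By \eqref{e:phi}, $\phi$ solves a linear equation with bounded coefficients, so $\dot\phi$ is bounded. Hence $\tau=-2\dot\phi/\phi$ is bounded. Finally, $y$ solves a linear equation with bounded coefficients, so it is bounded too.
\end{proof}

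\subsection{The classification in dimension at most four}

\begin{proof}[Proof of Theorem \ref{t:class}(4)]
The listed algebras are exceptional by Lemma \ref{l:ho} and Proposition \ref{p:dS}. Conversely, let $\g$ be exceptional of dimension at most four. It is solvable, so $\n=[\g,\g]$ is nilpotent of dimension at most three. If $\n$ is abelian, item (1) applies. Otherwise $\n=\fv\oplus\R Z$ is the three-dimensional Heisenberg algebra, and $\g=\R T\oplus\n$.

The inner derivations of $\n$ realize all linear maps $\fv\to\R Z$. After adding an element of $\n$ to $T$, we may thus assume that $\ad_T$ preserves $\fv$. Let $A$ be its restriction to $\fv$. Then $[T,Z]=(\tr A)Z$, and $\tr A\neq0$ because $\g$ is centreless. Rescaling $T$ so that $\tr A=1$, we get $\g=\fd(S)$ with $S\in\mathfrak{sl}(2,\R)$. By Proposition \ref{p:dim4}, either $S=0$ or $S$ has non-real eigenvalues. In a suitable basis, $S$ then has the stated form.
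\end{proof}

\begin{thebibliography}{EFSZ}

\bibitem[AP]{AP} D.~V. Alekseevskii and B.~A. Putko, \emph{On the completeness of left-invariant pseudo-Riemannian metrics on Lie groups}, in: Global Analysis -- Studies and Applications IV, Lecture Notes in Math. 1453, Springer, 1990.

\bibitem[Ar]{Arn} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem[BTV]{BTV} J. Berndt, F. Tricerri and L. Vanhecke, \emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Math. 1598, Springer, 1995.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BM]{BM} S. Bromberg and A. Medina, \emph{Geodesically complete Lorentzian metrics on some homogeneous 3 manifolds}, SIGMA \textbf{4} (2008), 088.

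\bibitem[CF]{CF} S. Chaib and A.~C. Ferreira, \emph{The completeness problem on 3-dimensional non-unimodular Lie groups}, arXiv:2504.10998.

\bibitem[CFZ]{CFZ} S. Chaib, A.~C. Ferreira and A. Zeghib, \emph{The completeness problem on the pseudo-homothetic Lie group}, arXiv:2410.20612.

\bibitem[DM]{DM} A. Diatta and B. Manga, \emph{On properties of principal elements of Frobenius Lie algebras}, arXiv:1212.5380.

\bibitem[EKV]{EKV} E. Ebrahimi, S.~M.~B. Kashani and M.~J. Vanaei, \emph{Geodesic completeness of some Lorentzian simple Lie groups}, J. Lie Theory \textbf{35} (2025), 239--261.

\bibitem[EFSZ]{EFSZ} A. Elshafei, A.~C. Ferreira, M. S\'anchez and A. Zeghib, \emph{Lie groups with all left-invariant semi-Riemannian metrics complete}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2308.16513.

\bibitem[GR]{GR} M. Goze and E. Remm, \emph{Coadjoint orbits of Lie algebras and Cartan class}, arXiv:1806.07553.

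\bibitem[G94]{Gu94} M. Guediri, \emph{Sur la compl\'etude des pseudo-m\'etriques invariantes \`a gauche sur les groupes de Lie nilpotents}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{52} (1994), 371--376.

\bibitem[G96]{Gu96} M. Guediri, \emph{On completeness of left-invariant Lorentz metrics on solvable Lie groups}, Rev. Mat. Univ. Complut. Madrid \textbf{9} (1996), 337--350.

\bibitem[HS]{HS} P. Hartman and G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

\bibitem[KY]{KY} J.~L. Kaplan and J.~A. Yorke, \emph{Nonassociative, real algebras and quadratic differential equations}, Nonlinear Anal. \textbf{3} (1979), 49--51.

\bibitem[Ma]{Mar} J.~E. Marsden, \emph{On completeness of homogeneous pseudo-Riemannian manifolds}, Indiana Univ. Math. J. \textbf{22} (1973), 1065--1066.

\bibitem[RS]{RS} A. Romero and M. S\'anchez, \emph{On completeness of certain families of semi-Riemannian manifolds}, Geom. Dedicata \textbf{53} (1994), 103--117.

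\bibitem[Th]{Tho} N. Tholozan, \emph{Uniformisation des vari\'et\'es pseudo-riemanniennes localement homog\`enes}, Ph.D. thesis, Universit\'e de Nice Sophia Antipolis, 2014.

\bibitem[V\v S]{VS} S. Vukmirovi\'c and T. \v Sukilovi\'c, \emph{Geodesic completeness of the left-invariant metrics on $\R H^n$}, Ukrainian Math. J. \textbf{72} (2020).

\end{thebibliography}
\end{document}
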